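\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf k}
\newcommand{\cl}{\mathsf c}
\newcommand{\op}{\mathsf o}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SCvor}{\mathcal{SC}^{\mathrm{vor}}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ac}{\text{\rm !`}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{OCHA and Leibniz pairs: Koszul duality by removing a leaf}
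\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoefel and Livernet showed that both versions of the swiss-cheese operad have
Koszul zeroth homology. We give a direct proof, which treats the two versions
at once and rests on one elementary lemma about trees. The same lemma gives the
resolutions governing strong homotopy Leibniz pairs and OCHA, and the homology
of the OCHA operad.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Leibniz pair, in the sense of Flato, Gerstenhaber and Voronov \cite{FGV}, is
a Lie algebra $L$ acting by derivations on an associative algebra $A$. Kajiura
and Stasheff \cite{KS} studied two homotopy versions of this notion. Strong
homotopy Leibniz pairs have operations $L^{\otimes n}\to L$ and
$L^{\otimes p}\otimes A^{\otimes q}\to A$ with $q>0$. Open-closed homotopy
algebras (OCHA) also allow $q=0$. The corresponding operads $\LP_\infty$ and
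$\OC_\infty$ were described as cobar constructions by Markl, in the appendix of
\cite{KS}, and by Dolgushev \cite{Dol}. They are built from the zeroth homology
of Voronov's swiss-cheese operad $\SCvor$ and of Kontsevich's version $\SC$.

The main result of Hoefel and Livernet \cite[Theorems 4.3.3 and 6.2.3]{HL} has
two parts. First, $H_0(\SCvor)$ and the operad $\LP$ of Leibniz pairs are
Koszul, and dual to each other. Second, $H_0(\SC)$ is Koszul as a
quadratic-linear operad. This yields quasi-isomorphisms
\[
\LP_\infty\to\LP,\qquad \Omega(H_0(\SC)^{\ac})\to H_0(\SC),\qquad
\OC_\infty\to H_0(\SC)^!.
\]

Several proofs of the first part are known. In \cite{HL} one determines the free
Leibniz pairs and computes their homology by a spectral sequence, from the
homology of free Lie and free associative algebras. The rewriting method also
applies: the critical monomials involving both colors were checked by Alm
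\cite{Alm}, and this is used in \cite{HL2} to treat the full homology of
$\SCvor$. Kharitonov and Khoroshkin \cite{KK} develop Gr\"obner bases for
colored shuffle operads and obtain a quadratic one in this example. For the
second part, both \cite{HL} and \cite{HL2} need a further step, in which the
first part is combined with the theorem on distributive laws.

\medskip

Here we check the definition of a Koszul operad directly, for both operads at
once. Their cobar complexes are spanned by trees. A new closed leaf can be
attached to a tree at any vertex or on any edge, and \emph{every edge other
than a leaf is the output of exactly one vertex}. The corresponding terms cancel
in pairs. What remains is a direct sum of complexes with one closed leaf less,
and induction finishes the proof. No rewriting, Gr\"obner basis or distributive
law is needed, nor the Koszulity of any other operad. Signs play no role in the
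cancellation. From the general theory we use only the definitions and their
standard consequences, recalled in section \ref{S:Koszul}.

The theorems, and the presentation of $H_0(\SC)$ used below, are due to Hoefel
and Livernet. Induction by forgetting a leaf is an old idea, the combinatorial
counterpart of the Fadell--Neuwirth fibration \cite{FN}, and cancellation in
pairs is the simplest case of discrete Morse theory \cite{For}. With a single
color our complexes are those of the associahedra \cite{Sta} and of the spaces
of trees studied by Vogtmann \cite{Vog} and by Robinson and Whitehouse
\cite{RW}, and we claim nothing new in those cases. Our contribution is the
observation that one such cancellation settles the whole two-colored problem,
including the unary operation.

\medskip

The paper is organized as follows. Section \ref{S:Koszul} recalls the
definitions. Section \ref{S:SC} gives bases and presentations of the two
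operads. Section \ref{S:trees} contains the lemma on trees, and section
\ref{S:main} deduces the main result. Section \ref{S:OCHA}, which is not needed
for the main result, recovers the quasi-isomorphism $\OC_\infty\to H_0(\SC)^!$
and the homology of $\OC_\infty$ \cite[Theorems 7.1.2 and 7.2.4]{HL}.

\medskip

\noindent{\bf Notation.} The ground field $\kk$ has characteristic $0$.
\begin{itemize}
\item Operads have two colors, $\cl$ (closed) and $\op$ (open). The component
$\cO(n,m;t)$ has $n$ closed inputs, $m$ open inputs and an output of color $t$.
The letters $x,y,z$ stand for closed variables and $a,a',a''$ for open ones.
\item $\cF(E)$ is the free operad on $E$, and $\cF^{(2)}(E)$ is its part spanned
by trees with two vertices. The bar and cobar constructions are $B$ and
$\Omega$. The operadic suspension is $\Lambda\cO(k)=s^{1-k}\cO(k)\otimes\sgn_k$,
where $k$ is the total number of inputs.
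\end{itemize}

\section{Koszul duality for 2-colored operads}\label{S:Koszul}

This section fixes the terminology. The references are \cite{GK} and
\cite[chapter 7]{LV}, and \cite{vdL} for colors. Let $\cO$ be an operad with
finite dimensional components in degree $0$, such that $\cO(0,0;t)=0$,
$\cO(1,0;\cl)=\cO(0,1;\op)=\kk$, and $\cO(n,m;\cl)=0$ for $m>0$. We put
\[
D(\cO)=\Omega((\Lambda\cO)^*).
\]
This is the free operad on $s^{-1}(\Lambda\overline{\cO})^*$, where
$\overline{\cO}$ is the augmentation ideal, with the differential dual to the
partial compositions of $\cO$. It is the linear dual of $\Lambda B\cO$, and is
finite dimensional in each arity.

\subsection{Quadratic operads}\label{S:quad}
A quadratic operad $\cO=\cF(E)/(R)$ is graded by weight, with $E$ in weight $1$.
A generator of $D(\cO)$ dual to an element of weight $w$ is given the
\emph{syzygy degree} $w-1$. This degree is extended additively to trees, and the
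differential lowers it by one. The homology of $D(\cO)$ in syzygy degree $0$ is
the Koszul dual operad $\cO^!=(\Lambda\cO^{\ac})^*$. Up to $\Lambda$, the
projection $D(\cO)\to\cO^!$ is dual to the inclusion $\cO^{\ac}\to B\cO$ of the
Koszul dual cooperad.

\begin{defn}\label{D:Koszul}
The quadratic operad $\cO$ is \emph{Koszul} if $D(\cO)\to\cO^!$ is a
quasi-isomorphism, that is, if the homology of $D(\cO)$ lies in syzygy degree
$0$.
\end{defn}

It is equivalent to ask that $\Omega(\cO^{\ac})\to\cO$ be a quasi-isomorphism
\cite[sections 7.3 and 7.4]{LV}. If $E$ is binary, then $\cO$ is Koszul if and
only if $\cO^!$ is, and $\cO^!=\cF(E^*\otimes\sgn_2)/(R^\perp)$
\cite{GK}, \cite[section 7.6]{LV}. In the pairing that defines $R^\perp$, a
monomial bracketed to the left pairs with its dual monomial to give the
signature of the order of its three variables. A monomial bracketed to the right
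gives the opposite of this signature.

\subsection{Quadratic-linear operads}\label{S:ql}
Let $\cO=\cF(E)/(R)$ with $R\subset E\oplus\cF^{(2)}(E)$. Write $qR$ for the
projection of $R$ to $\cF^{(2)}(E)$, and put $q\cO=\cF(E)/(qR)$.

\begin{defn}[{\cite[Appendix A]{GTV}}]\label{D:ql}
With this presentation, $\cO$ is \emph{Koszul} if $q\cO$ is Koszul and
\[
\text{(ql1)}\ \ R\cap E=0,\qquad
\text{(ql2)}\ \ (R\otimes E+E\otimes R)\cap\cF^{(2)}(E)\subset R\cap\cF^{(2)}(E).
\]
Here $R\otimes E+E\otimes R$ is the part of the ideal $(R)$ spanned by the
partial composites of a relation and a generator.
\end{defn}

By (ql1), $R=\{r-\varphi(r)\mid r\in qR\}$ for a map $\varphi:qR\to E$. The dg
operad $\cO^!$ is $(q\cO)^!$ with the derivation $\delta_\varphi$ given on
generators by the suspended transpose of $\varphi$, and
$\cO^{\ac}=(\Lambda\cO^!)^*$. If $\cO$ is Koszul, then
$\Omega(\cO^{\ac})\to\cO$ is a quasi-isomorphism \cite[Appendix A]{GTV},
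\cite[section 7.8]{LV}.

\section{The zeroth homology of the two swiss-cheese operads}\label{S:SC}

In this section we describe $H_0(\SCvor)$, $H_0(\SC)$ and $qH_0(\SC)$ using one
basis.

\subsection{Basis and weight}
We recall the operad $\SC$ from \cite{Vor,Kon}. For $n\geq1$, the space
$\SC(n,0;\cl)$ consists of the configurations of $n$ little disks in a disk. For
$n+m\geq1$, the space $\SC(n,m;\op)$ consists of the configurations, in a
half-disk, of $n$ little disks and of $m$ little half-disks centered on the
diameter. The other spaces are empty. A space of the first kind is connected.
The components of a space of the second kind are given by the order of the
half-disks along the diameter.

Thus $\cP=H_0(\SC)$ has one basis element in arity $(n,0;\cl)$ for $n\geq1$. In
arity $(n,m;\op)$, with $n+m\geq1$, it has one basis element for each linear
order on the open inputs. Composition at a closed input keeps the order, and
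composition at an open input substitutes one order into the other.

\begin{defn}
A \emph{cap} is a basis element with open output and no open input. The
\emph{weight} of a basis element with $k$ inputs is $k$ if it is a cap, and
$k-1$ otherwise.
\end{defn}

Voronov's operad $\SCvor$ is obtained by discarding the spaces $\SC(n,0;\op)$.
So $\cP_v=H_0(\SCvor)$ is spanned by the basis elements that are not caps.

A partial composition $\mu\circ_i\nu$ preserves the number of caps, hence the
total weight, with one exception. If $\nu$ is a cap and $\mu$ has at least two
open inputs, a cap is lost and the weight drops by one. The weight therefore
defines a filtration of $\cP$. The associated graded operad $\cQ$ has the same
basis and the same compositions, except that those which lose a cap are zero.

\subsection{Generators and relations}
The weight one part $E$ is generated by a commutative product $xy$, a product
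$aa'$, an action $x\cdot a$ and the unary cap $\alpha(x)$. Let $E_v$ be
generated by the first three. Consider the relations
\begin{gather}
\begin{gathered}
(xy)z=x(yz),\qquad (aa')a''=a(a'a''),\\
x\cdot(y\cdot a)=(xy)\cdot a,\qquad (x\cdot a)a'=x\cdot(aa')=a(x\cdot a'),
\end{gathered}\label{R1}\\
x\cdot\alpha(y)=\alpha(xy),\label{R2}\\
\alpha(x)a=x\cdot a=a\,\alpha(x).\label{R3}
\end{gather}
As in \cite{HL}, let $R_v$ be spanned by \eqref{R1} and $R$ by
\eqref{R1}--\eqref{R3}, with all permutations of the variables. Then $qR$ is
obtained by replacing \eqref{R3} with $\alpha(x)a=0=a\,\alpha(x)$.

\begin{prop}\label{P:pres}
One has $\cP_v=\cF(E_v)/(R_v)$, $\cP=\cF(E)/(R)$ and $\cQ=\cF(E)/(qR)$.
Conditions {\rm(ql1)} and {\rm(ql2)} hold for $R$.
\end{prop}

\begin{proof}
In each case the relations hold in the operad on the left. Consider the
multilinear expressions
\[
\gamma,\qquad \omega,\qquad \gamma\cdot\omega,\qquad \alpha(\gamma),
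\]
where $\gamma$ is a nonempty commutative monomial in closed variables and
$\omega$ is a nonempty word in open variables. For $\cP_v$ we omit
$\alpha(\gamma)$. These expressions map bijectively onto the basis, so it
suffices to show that they span the quotient on the right.

They include the variables, and we check that applying a generator to them gives
another one, or zero. This is clear for the closed product and for $\alpha$. For
the action, use $x\cdot(y\cdot a)=(xy)\cdot a$ and \eqref{R2}. An open product
with a factor $\alpha(\gamma)$ is an action modulo $R$, and is zero modulo $qR$.
Any other open product is
$(\gamma\cdot\omega)(\gamma'\cdot\omega')=(\gamma\gamma')\cdot(\omega\omega')$
by \eqref{R1}, where $\gamma$ or $\gamma'$ may be absent. This proves the three
presentations.

Condition (ql1) holds because $E$ embeds in $\cP$. For (ql2), let
$r\in(R)\cap\cF^{(2)}(E)$. Its image in $\cQ$ is the weight two component of its
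image in $\cP$, which is zero. Hence $r\in qR$, and $r-\varphi(r)\in R$. Then
$\varphi(r)\in E$ vanishes in $\cP$, so $\varphi(r)=0$ and $r\in R$.
\end{proof}

\section{The complex of partially planar trees}\label{S:trees}

We now show that the homology of $D(\cQ)$ lies in syzygy degree $0$.

\subsection{The cobar constructions in terms of trees}\label{S:cobar}
Put $C=D(\cP)$. It is freely generated by the corollas dual to the basis
elements of positive weight:
\begin{itemize}
\item $\fl_n$ for $n\geq2$, with closed output and $n$ closed inputs;
\item $\fn_{p,q}$ for $2p+q\geq2$, with open output, $p$ closed inputs and $q$
linearly ordered open inputs.
\end{itemize}
A corolla with $k$ inputs has degree $k-2$. By a \emph{tree} we mean a rooted
tree with labelled leaves built from these corollas. The trees, each taken with
a choice of sign, form a basis of $C$. The leaves and the root count as edges,
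and the root is at the bottom. An identity is a tree with no vertex, whose only
edge is a leaf.

To \emph{split} a vertex is to replace it by a tree with two vertices whose
composite in $\cP$ is the given vertex. The differential $d$ of $C$ is the sum
of all splittings of all vertices, with coefficients $\pm1$. Write $d=d_0+d_1$,
where $d_0$ preserves the number of caps $\fn_{p,0}$ and $d_1$ raises it by one.
By construction,
\[
\OC_\infty=D(\cP)=(C,d),\qquad D(\cQ)=(C,d_0),
\]
and $\LP_\infty=D(\cP_v)$ is the direct summand of $(C,d_0)$ spanned by the
trees without caps.

The corollas of syzygy degree $0$ are $\fl_2$, $\fn_{0,2}$, $\fn_{1,0}$ and
$\fn_{1,1}$. All four are killed by $d_0$, and the first three by $d$. The last
one has two splittings:
\begin{equation}\label{E:dn11}
(d\fn_{1,1})(x,a)=\pm\big(\fn_{0,2}(\fn_{1,0}(x),a)-\fn_{0,2}(a,\fn_{1,0}(x))\big).
\end{equation}
The relative sign comes from the factor $\sgn_2$ in $\Lambda$, and is used only
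in section \ref{S:OCHA}.

\subsection{Removing a leaf}
Fix an arity $(n+1,m;t)\neq(1,0;\cl)$, and call $*$ the last closed leaf. There
are three ways to produce a tree of this arity.
\begin{itemize}
\item Take a tree $U$ of arity $(n,m+1;t)$, and graft $\fn_{1,0}$, with input
$*$, on its open leaf $m+1$. Call the result $\widehat U$.
\item Take a tree $T$ of arity $(n,m;t)$ and an edge $e$ of $T$. Put a new
vertex in the middle of $e$, with $*$ as its other input. This vertex is $\fl_2$
if $e$ is closed and $\fn_{1,1}$ if $e$ is open. Call the result $T_e$.
\item Take a tree $T$ of arity $(n,m;t)$ and a vertex $v$ of $T$, and add $*$ to
the inputs of $v$. Call the result $T_v$.
\end{itemize}
Every tree of arity $(n+1,m;t)$ is obtained exactly once. Indeed, look at the
vertex that $*$ enters. Either it is $\fn_{1,0}$, or it is one of $\fl_2$ and
$\fn_{1,1}$, or it is still one of our corollas when $*$ is erased.

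Let $S\subset C(n+1,m;t)$ be spanned by the trees $\widehat U$ and by the trees
$T_e$ for which $e$ is a leaf of $T$. For $m\geq1$, let $K_m\subset C(0,m;\op)$
be the subcomplex of planar trees whose leaves read $1,\dots,m$ from left to
right.

\begin{lem}\label{L:key}
The following hold for $\partial=d_0$ and for $\partial=d$.
\begin{enumerate}
\item[(a)] $S$ is a subcomplex of $C(n+1,m;t)$, and its inclusion is a
quasi-isomorphism.
\item[(b)] The map $K_m\to K_{m+1}$ that grafts $\fn_{0,2}$ on the last leaf is
a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The trees spanning $S$ are obtained by grafting $\fn_{1,0}$, $\fl_2$ or
$\fn_{1,1}$, carrying $*$, on a leaf. The first two corollas are cycles, and
splitting the third gives trees $\widehat U$. So $S$ is a subcomplex.

The edges of $T$ other than the leaves are the outputs $\out(v)$ of its
vertices. Hence the quotient by $S$ is, as a vector space, $V\oplus W$, where
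$V$ has basis the $T_v$ and $W$ has basis the $T_{\out(v)}$. Let
$\theta:V\to W$ be the corresponding component of $\partial$.

For a splitting of $T_v$ to contribute to $\theta$, it must split $v$ and put
$*$ on a vertex $\fl_2$ or $\fn_{1,1}$. If this is the lower of the two new
vertices, the result is $T_{\out(v)}$. If it is the upper one, the result is
$T_e$ for an input $e$ of $v$. Each of these trees arises from exactly one
splitting. It has as many caps as $T_v$, so it occurs in $d_0$ as well as in
$d$. Therefore
\[
\theta(T_v)=\pm T_{\out(v)}+\sum_{v'\text{ immediately above }v}\pm T_{\out(v')}.
\]
Order the vertices of each $T$ by their distance from the root. Then $\theta$ is
triangular with diagonal entries $\pm1$, so it is bijective.

Now let $\xi$ be a cycle of $V\oplus W$, with component $\xi_W$ in $W$. The
cycle $\xi-\partial\theta^{-1}(\xi_W)$ lies in $V$. A cycle in $V$ is killed by
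$\theta$, and so is zero. Thus $\xi$ is a boundary, and the quotient is acyclic.

(b) Let $*$ now be the open leaf $m+1$, always attached as the rightmost input
of its vertex. For a tree $T$ of $K_m$, define $T_e$ and $T_v$ only for the
edges and vertices on the path from the root to the leaf $m$, the new vertex of
$T_e$ being $\fn_{0,2}$. Every tree of $K_{m+1}$ is a unique $T_e$ or a unique
$T_v$, according to whether $*$ enters a binary vertex or not. Our map is an
injective chain map, and its image is spanned by the $T_e$ with $e$ the leaf
$m$. The quotient is again $V\oplus W$. The formula for $\theta$ holds with $v$
and $v'$ on the path, so the quotient is acyclic.
\end{proof}

\begin{cor}\label{C:key}
The homology of $(C,d_0)$ lies in syzygy degree $0$.
\end{cor}

\begin{proof}
We use induction on the number of closed leaves. If there is none, the nonzero
components are the $C(0,m;\op)$ with $m\geq1$. Each is a sum of $m!$ copies of
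$K_m$, and (b) reduces the claim to $K_1=\kk$. The case $C(1,0;\cl)=\kk$ is
trivial. In any other arity $(n+1,m;t)$, we may replace $C$ by $S$, by (a). The
corollas $\fn_{1,0}$, $\fl_2$ and $\fn_{1,1}$ are $d_0$-cycles of syzygy degree
$0$. Grafting them therefore gives an isomorphism of $d_0$-complexes
\[
C(n,m+1;t)\oplus C(n,m;t)^{\oplus(n+m)}\xrightarrow{\ \cong\ }S
\]
that preserves the syzygy degree. The induction hypothesis applies to each
summand.
\end{proof}

\begin{rem}
For example, let $T=\fn_{1,0}(x)$, so that $T_v=\fn_{2,0}(x,*)$. The three
splittings of $T_v$ are $\fn_{1,1}(*,\fn_{1,0}(x))$, $\fn_{1,0}(\fl_2(x,*))$ and
$\fn_{1,1}(x,\fn_{1,0}(*))$. These are the terms of the ``eye'' relation of
\cite{HL}. The first is $T_{\out(v)}$, and the other two lie in $S$.
\end{rem}

\section{The operads $H_0(\SCvor)$, $\LP$ and $H_0(\SC)$ are Koszul}\label{S:main}

Both parts of the main result now follow from corollary \ref{C:key}.

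\subsection{The operad $H_0(\SCvor)$ and Leibniz pairs}

\begin{thm}\label{T:LP}
The quadratic operads $H_0(\SCvor)$ and $\LP$ are Koszul and dual to each other.
The projection $\LP_\infty\to\LP$ is a minimal resolution.
\end{thm}

\begin{proof}
By proposition \ref{P:pres} the operad $\cP_v$ is quadratic. The complex
$D(\cP_v)$ is a direct summand of $(C,d_0)$, so $\cP_v$ is Koszul by corollary
\ref{C:key}.

It remains to identify $\cP_v^!$. The space $R_v$ is spanned by the differences
of quadratic monomials having the same value in $\cP_v$. So $R_v^\perp$ is
spanned by one signed sum of monomials for each basis element of weight two.
Write $[x,y]$ for the antisymmetric generator dual to $xy$. With the signs of
section \ref{S:quad}, these sums are, up to permutation of the variables,
\begin{gather*}
[[x,y],z]+[[y,z],x]+[[z,x],y],\qquad (aa')a''-a(a'a''),\\
[x,y]\cdot a-x\cdot(y\cdot a)+y\cdot(x\cdot a),\qquad
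(x\cdot a)a'-x\cdot(aa')+a(x\cdot a').
\end{gather*}
They are the axioms of a Leibniz pair. Hence $\LP=\cP_v^!$ is Koszul, and
$\LP_\infty=D(\cP_v)\to\LP$ is a quasi-isomorphism. The differential of
$\LP_\infty$ is quadratic, so this resolution is minimal.
\end{proof}

\subsection{The operad $H_0(\SC)$}

\begin{thm}\label{T:SC}
The quadratic-linear operad $H_0(\SC)=\cF(E)/(R)$ is Koszul. In particular,
$\Omega(H_0(\SC)^{\ac})\to H_0(\SC)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
By proposition \ref{P:pres}, conditions (ql1) and (ql2) hold and $q\cP=\cQ$.
Since $D(\cQ)=(C,d_0)$, corollary \ref{C:key} says that $\cQ$ is Koszul.
\end{proof}

\section{Open-closed homotopy algebras}\label{S:OCHA}

We finish with two consequences for the operad $\OC_\infty=(C,d)$.

\subsection{The OCHA operad is a resolution}

\begin{thm}\label{T:OCHA}
The projection $\Psi:\OC_\infty\to H_0(\SC)^!$ is a quasi-isomorphism of dg
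operads.
\end{thm}

\begin{proof}
Write $C_i$ for the part of syzygy degree $i$. The kernel of
$\Psi:C\to\cQ^!$ is $J=d_0C_1\oplus\bigoplus_{i>0}C_i$. The derivation $d_1$
adds one vertex and one unit of weight, so it preserves each $C_i$. It
anticommutes with $d_0$, because $d^2=0$. Hence $J$ is stable under $d$, and the
differential induced on $\cQ^!$ comes from $d_1$.

On generators, this differential is the suspended transpose of the weight one
component of the composition $qR\to\cP$. That component is $\varphi$, since
$r-\varphi(r)$ vanishes in $\cP$. So the induced differential is
$\delta_\varphi$. The overall sign chosen for $\delta_\varphi$ does not matter,
as the automorphism $\fn_{1,0}\mapsto-\fn_{1,0}$ reverses it.

Filter $(J,d)$ by the number of caps. The filtration is finite in each arity,
and the associated graded complex $(J,d_0)$ is acyclic by corollary
\ref{C:key}. So $(J,d)$ is acyclic.
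\end{proof}

\subsection{The homology of $\OC_\infty$}
Let $\cG$ be the operad generated by a Lie bracket on closed variables, an
associative product on open variables, and a map $f$ of degree $-1$ from closed
to open, subject to $f(x)a=af(x)$ with the Koszul sign rule. This is the
presentation of the operad called $\Lambda_\cl\OC$ in \cite{HL}, and we take it
as the definition.

The corollas $\fl_2$, $\fn_{0,2}$ and $\fn_{1,0}$ are cycles. Up to sign,
$d\fl_3$, $d\fn_{0,3}$ and $d\fn_{1,1}$ are the three relations of $\cG$. We
thus have a morphism of operads $\phi:\cG\to H=H_*(\OC_\infty)$.

\begin{thm}\label{T:hom}
The morphism $\phi$ is an isomorphism. Hence $\OC_\infty$ and $H_0(\SC)^!$ both
have homology $\cG$.
\end{thm}

\begin{proof}
The space $\cG(n,0;\cl)$ is spanned by the $(n-1)!$ left-normed brackets that
begin with the first variable. The space $\cG(n,m;\op)$ is spanned by the
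products $F\omega$, where $\omega$ is a word in the open variables and
$F=f(\lambda_1)\cdots f(\lambda_r)$. Here the $\lambda_i$ are such brackets on
the blocks of a partition of the closed variables, listed by least element.
Either $F$ or $\omega$ may be empty, but not both. Counting permutations by
their cycles shows that there are $n!$ choices of $F$, and so $n!\,m!$ products.

We show by induction on the number of closed inputs that $\phi$ sends these
spanning families to bases. With no closed input, this is lemma \ref{L:key}(b).
In the arities $(1,0;t)$ the complex $C$ is one-dimensional and the claim is
clear. Consider an arity $(n+1,m;t)$ with $n+m\geq1$. By lemma \ref{L:key}(a),
$H(n+1,m;t)=H_*(S,d)$. The trees $\widehat U$ span a subcomplex of $S$. Up to a
shift in the first term, we get an exact sequence of complexes
\[
0\to C(n,m+1;t)\to S\to C(n,m;t)^{\oplus(n+m)}\to0,
\]
with one summand on the right for each leaf. Let $\beta$ be the connecting map.
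It vanishes on the $n$ summands indexed by closed leaves, whose cycles lift to
cycles by grafting $\fl_2$. For $t=\cl$ we have $m=0$ and the first term is
zero, so $H(n+1,0;\cl)\cong H(n,0;\cl)^{\oplus n}$ has dimension $n!$.

Let $t=\op$. For $0\leq i\leq m$, let $\omega_i$ be the word obtained by
inserting the open variable $m+1$ after the first $i$ letters of $\omega$. Take
the class $F\omega$ in the summand indexed by the $i$-th letter of $\omega$. By
\eqref{E:dn11}, its image under $\beta$ is
\[
\pm(F\omega_{i-1}-F\omega_i),\qquad 1\leq i\leq m.
\]
By the induction hypothesis, these differences together with the classes
$F\omega_0$ form a basis of $H(n,m+1;\op)$. So the kernel of $\beta$ is the sum
of the $n$ closed summands, and its cokernel has dimension $n!\,m!$. Thus
\[
\dim H(n+1,m;\op)=n\cdot n!\,m!+n!\,m!=(n+1)!\,m!.
\]

For either color, $H(n+1,m;t)$ is spanned by classes in the image of $\phi$
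composed with $\fl_2$ or $\fn_{1,0}$, so $\phi$ is onto in this arity. The
dimension just found is the size of our spanning family, which is therefore sent
to a basis. The statement about $H_0(\SC)^!$ follows from theorem \ref{T:OCHA}.
\end{proof}

\end{document}
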